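# Self-weighted and unweighted quasi-maximum likelihood estimators for VAR–DCC–GARCH/IGARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engle's dynamic conditional correlation (DCC) model is routinely fitted by Gaussian quasi-maximum likelihood, but the asymptotic theory of this procedure has rested on unverified regularity conditions. We give a theory under primitive conditions, for every dimension and all orders. The correlation process is geometrically ergodic, and we find the necessary and sufficient condition for strict stationarity of the model. For a vector autoregression with DCC errors, self-weighted two-step and joint estimators are strongly consistent and asymptotically normal. The innovations need a fourth moment, and no moment condition is imposed on the data. When the mean is constant, the same holds without weights.

*Key words:* asymptotic normality, dynamic conditional correlation, geometric ergodicity, IGARCH, self-weighted estimator, strong consistency.

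## 1. Introduction

Consider a $d$-dimensional series $\{y_t\}$, $d\ge2$, which follows the VAR–DCC model

$$y_t=\Pi x_t+\varepsilon_t,\qquad \varepsilon_t=D_tz_t,\qquad z_t=R_t^{1/2}\eta_t,\tag{1.1}$$

$$h_{it}=\omega_i+\alpha_i(B)\varepsilon_{it}^2+\beta_i(B)h_{it},\qquad i=1,\dots,d,\tag{1.2}$$

$$Q_t=\{1-a(1)-b(1)\}S+a(B)z_tz_t'+b(B)Q_t.\tag{1.3}$$

Here $x_t=(1,y_{t-1}',\dots,y_{t-r}')'$ with $r\ge0$, $D_t=\operatorname{diag}(h_{it}^{1/2})$, $S$ is a correlation matrix, and the $\eta_t$ are i.i.d. The matrix $R_t=\operatorname{cor}(Q_t)$ has entries $Q_{ij,t}/(Q_{ii,t}Q_{jj,t})^{1/2}$. The symbol $B$ is the backshift operator, and $\alpha_i,\beta_i,a,b$ are polynomials of fixed positive degrees with no constant term. Since Engle (2002), this has been a standard model for conditional covariances.

The quasi-maximum likelihood estimator (QMLE) is well understood for several competing models. For constant correlations, its theory was given by Ling and McAleer (2003) and Francq and Zakoïan (2012). For BEKK and related models, asymptotic normality was obtained by Comte and Lieberman (2003) under eighth moments of the data and by Hafner and Preminger (2009) under sixth moments. Avarucci, Beutner and Zaffaroni (2013) showed that the BEKK score can have infinite variance when the data do.

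Much less is known for the DCC model. Engle and Sheppard (2001) stated asymptotic normality of the two-step estimator, taking the conditions of general two-step theory as assumptions. Aielli (2013) pointed out that estimating $S$ by a sample correlation matrix can be inconsistent. Caporin and McAleer (2013) listed the absence of an asymptotic theory among the main defects of the model. The closest rigorous results are due to Francq and Zakoïan (2016) and Fermanian and Malongo (2017). The former treated the first step, assuming stationarity, ergodicity and a fractional moment. The latter gave sufficient conditions for a stationary solution, and contraction conditions for its uniqueness. To our knowledge, neither consistency nor asymptotic normality has been proved for the parameters of (1.3) under primitive conditions.

This paper proves both. There are three obstacles. First, the map from $Q_t$ to $Q_{t+1}$ need not contract. Second, the $z_{it}$ are serially dependent, so strict stationarity does not automatically yield a fractional moment; see Kandji (2023). Third, $R_t^{-1}$ is unbounded and $x_t$ need not have a mean, so the derivatives of the likelihood need not be integrable.

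We handle the first two by a Markov chain argument, patterned on that of Boussama, Fuchs and Stelzer (2011) for BEKK models. For the third we use self-weighting, which is due to Ling (2005, 2007), in the form developed by Zhu and Ling (2011). Each term of the criterion is multiplied by a function of the past, which restores integrability and keeps the score a martingale difference. The global minimizer is then located by a quadratic expansion valid on every shrinking neighborhood. Giving weight zero to the terms with large derivatives, and bounding these separately, also yields the theory of the unweighted estimator.

Section 2 treats stationarity. Sections 3 and 4 study the self-weighted and the unweighted QMLE. Section 5 proves the main lemmas, and Section 6 concludes. The other proofs are in the Appendix.

## 2. The stationary solution

Let $\vartheta_i$ collect the $i$th row $\pi_i'$ of $\Pi$, $\omega_i$ and the coefficients of $\alpha_i,\beta_i$. Let $\phi$ collect the coefficients of $a,b$ and the entries of $S$ below the diagonal. Write $\vartheta=(\vartheta_1',\dots,\vartheta_d')'$ and $\theta=(\vartheta',\phi')'$, with true value $\theta_0$.

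**Assumption 2.1.** The parameter space $\Theta=\Theta_1\times\dots\times\Theta_d\times\Phi$ is compact, with $\theta_0$ in its interior. On $\Theta$, the $\omega_i$ and the coefficients of $\alpha_i,\beta_i,a,b$ are positive, $\beta_i(1)<1$, $a(1)+b(1)<1$, and $S$ is positive definite.

**Assumption 2.2.** At $\theta_0$, all roots of the autoregressive determinant lie outside the closed unit disc. Each of the pairs $(\alpha_i,1-\beta_i)$ and $(a,1-b)$ is coprime.

**Assumption 2.3.** $E\eta_t=0$ and $E\eta_t\eta_t'=I$. For some $c_*>0$, the law of $\eta_t$ dominates $c_*$ times Lebesgue measure on $\{\|x\|<c_*\}$.

Coprimality is automatic for first-order recursions. Assumption 2.3 covers standardized normal, Student and skewed Student laws.

Let $\mathcal F_t$ be generated by all variables dated $t$ or earlier. By a *stationary solution* we mean a strictly stationary solution in which $\eta_t$ is independent of $\mathcal F_{t-1}$.

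Let $A_{it}$ be the square matrix with first column $(\alpha_{ij}z_{it}^2+\beta_{ij})_j$, ones on the superdiagonal and zeros elsewhere. Its order is the larger of the degrees of $\alpha_i$ and $\beta_i$, and missing coefficients are zero. With $z_t$ as in part (i) below, put
$$\gamma_i=\inf_n n^{-1}E\log\|A_{in}\cdots A_{i1}\|.$$

**Theorem 2.1.** *Let Assumptions 2.1–2.3 hold.*

(i) *The equations for $(z_t,Q_t)$ have a stationary solution. It is unique in law and ergodic, and its state vector is a geometrically ergodic Markov chain.*

(ii) *Model (1.1)–(1.3) has a stationary solution if and only if every $\gamma_i$ is negative. The solution is then unique in law and ergodic, and $E\|y_t\|^{2\iota}<\infty$ for some $\iota>0$.*

The proof is in the Appendix. From now on the data come from this solution, and we add one assumption.

**Assumption 2.4.** $\gamma_i<0$ for $i=1,\dots,d$, and $E\|\eta_t\|^4<\infty$.

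Since $E(z_{it}^2\mid\mathcal F_{t-1})=1$, we have $\gamma_i<0$ whenever $\alpha_i(1)+\beta_i(1)<1$. By Jensen's inequality, this also holds for IGARCH(1,1) margins. If $\eta_t$ is spherical, each sequence $\{z_{it}\}$ is i.i.d., and $\gamma_i<0$ is the classical univariate condition.

## 3. Global self-weighted QMLE

Put $\varepsilon_t(\theta)=y_t-\Pi x_t$ and $z_{it}(\theta)=\varepsilon_{it}(\theta)/h_{it}^{1/2}(\theta)$, where

$$h_{it}(\theta)=c_{i0}+\sum_{k\ge1}c_{ik}\varepsilon_{i,t-k}^2(\theta),\qquad Q_t(\theta)=\kappa S+\sum_{k\ge1}c_kz_{t-k}(\theta)z_{t-k}(\theta)'.\tag{3.1}$$

Here $c_{ik}$ and $c_k$ are the power series coefficients of $\alpha_i/(1-\beta_i)$ and $a/(1-b)$. Also, $c_{i0}=\omega_i/\{1-\beta_i(1)\}$ and $\kappa=1-\sum_kc_k>0$. With $H_t(\theta)=D_t(\theta)R_t(\theta)D_t(\theta)$, the marginal and joint losses are
$$\ell_{it}(\vartheta_i)=\log h_{it}(\theta)+z_{it}^2(\theta),\qquad \ell_t(\theta)=\log\det H_t(\theta)+\varepsilon_t(\theta)'H_t^{-1}(\theta)\varepsilon_t(\theta).$$

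For a fixed $C_0>0$, we use the weights

$$w_t=\exp\{-(\Upsilon_t/C_0-1)^+\},\qquad \Upsilon_t=\sum_{k\ge1}e^{-\sqrt k}\|y_{t-k}\|^2.\tag{3.2}$$

By Theorem 2.1, $0<w_t\le1$ a.s. The weights do not involve the unknown exponent $\iota$.

A tilde marks the quantities computed from $y_1,\dots,y_n$. The recursions are started from arbitrary fixed values with $h_{it}\ge0$ and $Q_t\succeq0$, and $\Upsilon_t$ is truncated to $k<t$. Let
$$\tilde L_{in}(\vartheta_i)=\sum_{t=1}^n\tilde w_t\tilde\ell_{it}(\vartheta_i),\qquad \tilde L_n(\theta)=\sum_{t=1}^n\tilde w_t\tilde\ell_t(\theta).$$
The *two-step estimator* $\hat\theta_n=(\hat\vartheta',\hat\phi')'$ and the *joint estimator* $\bar\theta_n$ are
$$\hat\vartheta_i=\arg\min_{\Theta_i}\tilde L_{in},\qquad \hat\phi=\arg\min_{\Phi}\tilde L_n(\hat\vartheta,\cdot),\qquad \bar\theta_n=\arg\min_\Theta\tilde L_n.$$

**Theorem 3.1.** *Under Assumptions 2.1–2.4, $\hat\theta_n\to\theta_0$ and $\bar\theta_n\to\theta_0$ a.s.*

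The proof is in the Appendix. To study the rate of convergence, we factor $H_t(\theta)$. Let $\mathbf e_i$ be the $i$th unit vector, and define the square-summable sequences
$$g_{it}=\big(c_{i0}^{1/2},\,\{c_{ik}^{1/2}\varepsilon_{i,t-k}(\theta)\}_{k\ge1}\big),\qquad f_{it}=\big(\kappa^{1/2}\mathbf e_i'S^{1/2},\,\{c_k^{1/2}z_{i,t-k}(\theta)\}_{k\ge1}\big).$$
Then $h_{it}=\|g_{it}\|^2$ and $Q_{ij,t}=\langle f_{it},f_{jt}\rangle$. The $d\times\infty$ matrix $G_t(\theta)$ with rows $\|g_{it}\|f_{it}/\|f_{it}\|$ therefore satisfies $G_tG_t'=H_t$.

We need three lemmas, all under Assumptions 2.1–2.4. Dots denote derivatives along a unit vector. Each lemma also holds for margin $i$, with $(\vartheta_i,\pi_i'x_t,h_{it},g_{it},\ell_{it})$ in place of $(\theta,\Pi x_t,H_t,G_t,\ell_t)$.

**Lemma 3.1.** (i) *If $\theta\in\Theta$, $\Pi x_t=\Pi_0x_t$ and $H_t(\theta)=H_t(\theta_0)$ a.s., then $\theta=\theta_0$.*

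(ii) *There is no direction in which $\dot\Pi x_t$ and $\dot H_t(\theta_0)$ both vanish a.s.*

**Lemma 3.2.** *There are a closed ball $\mathcal N$ centered at $\theta_0$ and stationary $\mathcal F_{t-1}$-measurable variables $\xi_t\ge1$, with $E(w_t\xi_t^2)<\infty$, such that*

$$\|H_t^{-1/2}(\theta)\dot\Pi x_t\|+\|H_t^{-1/2}(\theta)\dot G_t(\theta^*)\|+\|H_t^{-1/2}(\theta)\ddot G_t(\theta^*)\|\le\xi_t\tag{3.3}$$

*for all $\theta,\theta^*\in\mathcal N$ and all directions. Moreover, $w_t\xi_t^N$ is bounded for every $N$.*

Let $T_n=\sum_{t\le n}w_t\,\partial\ell_t(\theta_0)/\partial\theta$ and $J=E\{w_t\,\partial^2\ell_t(\theta_0)/\partial\theta\partial\theta'\}$. Their marginal versions are $T_{in}$ and $J_i$.

**Lemma 3.3.** *The matrix $J$ is finite and positive definite, and the terms of $T_n$ are square-integrable martingale differences. For any random sequence $u_n=o_p(1)$,*

$$\tilde L_n(\theta_0+u_n)-\tilde L_n(\theta_0)=u_n'T_n+\tfrac n2u_n'Ju_n+o_p(\sqrt n\|u_n\|+n\|u_n\|^2).\tag{3.4}$$

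Let $s_t$ stack $\partial\ell_{1t}/\partial\vartheta_1,\dots,\partial\ell_{dt}/\partial\vartheta_d$ and $\partial\ell_t/\partial\phi$. At $\theta_0$, define
$$K=E\Big(w_t\frac{\partial s_t}{\partial\theta'}\Big),\qquad \Omega=E(w_t^2s_ts_t'),\qquad \bar\Omega=E\Big(w_t^2\frac{\partial\ell_t}{\partial\theta}\frac{\partial\ell_t}{\partial\theta'}\Big).$$

**Theorem 3.2.** *Under Assumptions 2.1–2.4, the matrices $K,\Omega,\bar\Omega$ are finite and nonsingular, and*
$$\sqrt n(\hat\theta_n-\theta_0)\to_dN\big(0,K^{-1}\Omega(K^{-1})'\big),\qquad \sqrt n(\bar\theta_n-\theta_0)\to_dN\big(0,J^{-1}\bar\Omega J^{-1}\big).$$
*The sample averages corresponding to $K,\Omega,J,\bar\Omega$, evaluated at either estimator, are consistent.*

*Proof.* The central limit theorem for stationary ergodic martingale differences applies to the scores. In particular, $T_n=O_p(\sqrt n)$.

Let $\bar u=\bar\theta_n-\theta_0$, which is $o_p(1)$ by Theorem 3.1, and let $u^*=-J^{-1}T_n/n$. Apply (3.4) at both points. With probability tending to one,
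$$0\ge\tilde L_n(\theta_0+\bar u)-\tilde L_n(\theta_0+u^*)=\tfrac n2(\bar u-u^*)'J(\bar u-u^*)+o_p(1+n\|\bar u-u^*\|^2).$$
Hence $\sqrt n(\bar u-u^*)=o_p(1)$, which gives the second limit. The same argument for margin $i$ gives $\hat\vartheta_i-\vartheta_{i0}=-J_i^{-1}T_{in}/n+o_p(n^{-1/2})$.

For the second step, compare $\hat\theta_n$ with $(\hat\vartheta,\phi^*)$, where
$$\phi^*=\phi_0-J_{\phi\phi}^{-1}\{T_{n,\phi}/n+J_{\phi\vartheta}(\hat\vartheta-\vartheta_0)\}.$$
This point minimizes the quadratic in (3.4) for the given $\hat\vartheta$. It follows that
$$0\ge\tfrac n2(\hat\phi-\phi^*)'J_{\phi\phi}(\hat\phi-\phi^*)+o_p(1+n\|\hat\phi-\phi^*\|^2),$$
so $\sqrt n(\hat\phi-\phi^*)=o_p(1)$. The matrix $K$ is block triangular, with diagonal blocks $J_1,\dots,J_d,J_{\phi\phi}$. Thus
$$\sqrt n(\hat\theta_n-\theta_0)=-K^{-1}n^{-1/2}\sum_{t\le n}w_ts_t(\theta_0)+o_p(1),$$
and the first limit follows.

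Next suppose that $v's_t(\theta_0)=0$ a.s. Differentiating along the respective blocks of $v$, we have
$$v's_t=\sum_i\Big\{\frac{\dot h_{it}}{h_{it}}(1-z_{it}^2)-\frac{2\dot\pi_i'x_t}{h_{it}^{1/2}}z_{it}\Big\}+\operatorname{tr}(R_t^{-1}\dot R_t)-z_t'R_t^{-1}\dot R_tR_t^{-1}z_t.$$
By property (P) of Section 5, this polynomial in $z_t$ has zero coefficients. Hence $\dot\pi_i'x_t=0$ and $\dot R_t=-R_t\Lambda R_t$, where $\Lambda=\operatorname{diag}(\dot h_{it}/h_{it})$. The diagonal of $\dot R_t$ is zero, and the Hadamard square of $R_t$ is positive definite. So $\Lambda=0$ and $\dot R_t=0$, and Lemma 3.1(ii) gives $v=0$. Nonsingularity of $\bar\Omega$ follows likewise from (P) and the first formula in (5.3).

Finally, (5.4) below and the boundedness of $w_t\xi_t^N$ give integrable envelopes on $\mathcal N$ for all four sample averages. The uniform ergodic theorem and Lemma A.1 show that they are consistent. ∎

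**Remark 3.1.** When $r\ge1$, the unweighted information can be infinite. For the coefficient of $y_{2,t-1}$ in the first equation, the corresponding entry of $J_1$ is at least
$$2E(y_{2,t-1}^2/h_{1t})\ge2(E|y_{2t}|)^2/Eh_{1t}.$$
This is infinite if $\varepsilon_{1t}$ has a variance and $y_{2t}$ has no mean.

## 4. Unweighted QMLE

We now take $r=0$ and $w_t=\tilde w_t\equiv1$. A model with known zero mean is covered by deleting $\Pi$. Then $\hat\theta_n$ is the usual two-step DCC estimator, with $S$ estimated in the second step, and $\bar\theta_n$ is the full Gaussian QMLE.

**Lemma 4.1.** *If $r=0$ and Assumptions 2.1–2.4 hold, then $\mathcal N$ and $\xi_t$ in (3.3) can be chosen so that $E\xi_t^2<\infty$. The same is true for each margin.*

**Theorem 4.1.** *If $r=0$ and Assumptions 2.1–2.4 hold, then all conclusions of Theorems 3.1 and 3.2 hold with $w_t\equiv1$.*

*Proof.* Except in the last paragraph of the proof of Theorem 3.2, the arguments use only $0<w_t\le1$, Lemma A.1, (3.3) and $E(w_t\xi_t^2)<\infty$. Lemma 4.1 supplies the last two.

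It remains to treat the sample averages. Since $E\xi_t^2<\infty$, we have $\max_{t\le n}\xi_t=o_p(\sqrt n)$. Fix $\delta>0$. With probability tending to one, both estimators lie within $\min(\delta,1/\xi_t)$ of $\theta_0$ for every $t\le n$. By (5.4), the oscillation of each summand over this ball is at most $C\xi_t^2(1+\|\eta_t\|^2)^2$, which is integrable. The oscillation tends to zero with $\delta$. Dominated convergence and the ergodic theorem finish the proof. ∎

For normal innovations, (5.3) gives $\bar\Omega=2J$. The limiting covariance of $\bar\theta_n$ is then the inverse Fisher information.

A common shortcut replaces $S$ by the sample correlation matrix of the fitted $z_t$. The next result confirms the objection of Aielli (2013) and gives the bias.

**Proposition 4.1.** *Under the conditions of Theorem 4.1, this sample matrix converges a.s. to $ER_t$. Let $d=2$, $\eta_t\sim N(0,I)$, $a(B)=a_1B$, $b(B)=b_1B$ and $S_{12}=s$. As $a_1\to0$ with $b_1$ and $s$ fixed,*
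$$ER_{12,t}-s=-\frac{a_1^2\,s(1-s^2)}{2(1-b_1^2)}+O(a_1^3).$$
*Hence the shortcut is inconsistent for $s\neq0$ and all small $a_1>0$.*

*Proof.* By Lemma 4.1 and (5.4) for the margins, $\sup_{\mathcal N}\|z_t(\theta)\|^2$ is integrable. The first claim follows from the uniform ergodic theorem, Lemma A.1 and $Ez_tz_t'=ER_t$.

Write $Q_t=S+a_1N$, where $N=\sum_{k\ge1}b_1^{k-1}(z_{t-k}z_{t-k}'-S)$. All moments of $N$ are bounded in $a_1$. We have $EN_{11}=EN_{22}=0$ and $EN_{12}=(ER_{12,t}-s)/(1-b_1)$. The derivatives of $\operatorname{cor}$ are bounded on $\{Q\succeq cI\}$, so
$$ER_{12,t}-s=a_1EN_{12}+a_1^2E\Big\{-\tfrac12N_{12}(N_{11}+N_{22})+\tfrac{3s}8(N_{11}^2+N_{22}^2)+\tfrac s4N_{11}N_{22}\Big\}+O(a_1^3).$$
Also, $z_t=S^{1/2}\eta_t+O(a_1)$ in every $L^p$. The second expectation is therefore $(-2s+\tfrac32s+\tfrac12s^3)/(1-b_1^2)+O(a_1)$. Solving for $ER_{12,t}-s$ gives the formula. ∎

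## 5. Proofs of Lemmas 3.1–3.3 and 4.1

Below, $c$ and $C$ are positive constants which may change from line to line, and $\partial^j$ is any derivative of order $j\le2$.

*Proof of Lemma 3.1.* Given $\mathcal F_{t-1}$, the law of $z_t$ dominates a multiple of Lebesgue measure on a ball. This yields:

**(P)** A polynomial in $z_t$ with $\mathcal F_{t-1}$-measurable coefficients which vanishes a.s. has zero coefficients.

Apply (P) to the most recent lag occurring in a linear relation. It shows that there is no nontrivial relation among the entries of $x_t$. Nor is there one among $1,\varepsilon_{i,t-1}^2,\varepsilon_{i,t-2}^2,\dots$, or among $1,z_{i,t-1}^2,z_{i,t-2}^2,\dots$.

(i) It follows that $\Pi=\Pi_0$, and then that all $c_{ik}$ take their true values. Coprimality gives $\vartheta=\vartheta_0$, so $z_t(\theta)=z_t$ and $R_t(\theta)=R_t$.

Write $Q_t(\theta)/c_1=P+zz'$, where $z=z_{t-1}$ and $P$ is $\mathcal F_{t-2}$-measurable. Let $P^0$ be the value of $P$ at $\theta_0$. For $i\ne j$,

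$$(P_{ij}+z_iz_j)^2(P^0_{ii}+z_i^2)(P^0_{jj}+z_j^2)=(P^0_{ij}+z_iz_j)^2(P_{ii}+z_i^2)(P_{jj}+z_j^2).\tag{5.1}$$

By (P), we may compare the coefficients of $z_i^4z_j^2$ and of $z_i^3z_j^3$. This gives $P=P^0$. The diagonal of $P$ then determines $\kappa/c_1$ and every $c_k/c_1$, whose sum is $1/c_1$. Hence $\kappa$ and the $c_k$ take their true values. So do $a$ and $b$, by coprimality, and finally so does $S$.

(ii) As above, $\dot\Pi=0$ and $\dot c_{ik}=0$ for all $k$. Thus $\dot\alpha_i(1-\beta_i)+\alpha_i\dot\beta_i=0$, and $1-\beta_i$ divides $\dot\beta_i$. The polynomial $\dot\beta_i$ has no larger degree and vanishes at zero, so it is zero. Hence $\dot\vartheta=0$ and $\dot R_t=0$.

The two sides of (5.1) now have equal derivatives at $\theta_0$. The same two coefficients give $\dot P=0$. As in (i), this implies $\dot\kappa=0$ and $\dot c_k=0$, and then $\dot\phi=0$. ∎

*Proof of Lemma 3.2.* For $k\ge1$, each of $c_k$ and $c_{ik}$ is a polynomial in $\theta$ of degree at most $k$ with nonnegative coefficients. Hence, uniformly on $\Theta$ and for some $\rho_0<1$,
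$$c_k\le C\rho_0^k,\qquad|\partial^jc_k^{1/2}|\le Ck^jc_k^{1/2},$$
and likewise for $c_{ik}$; compare Berkes, Horváth and Kokoszka (2003). Fix $\rho<1$ with $\rho^3>\rho_0$, and put
$$\Xi_t=1+\sum_{k\ge1}\rho^k\|y_{t-k}\|^2.$$
Then $\Xi_{t-k}\le\rho^{-k}\Xi_t$, and $\Xi_t$ has a fractional moment by Theorem 2.1.

On $\Theta$ we have $h_{it}\ge c$ and $Q_t\succeq cI$, so $\|R_t^{-1}\|\le C\operatorname{tr}Q_t$. Also, $\|\varepsilon_t(\theta)\|^2+\|x_t\|^2\le C\Xi_{t+1}$. Termwise differentiation gives, in turn,

$$\begin{gathered}h_{it}+\operatorname{tr}Q_t+\|H_t^{-1}\|\le C\Xi_t,\qquad\|\partial^jg_{it}\|\le C\Xi_t^{1/2},\\|\partial^jz_{it}(\theta)|\le C\Xi_{t+1}^{3/2},\qquad\|\partial^jf_{it}\|\le C\Xi_t^{3/2}.\end{gathered}\tag{5.2}$$

The differentiated series converge uniformly, so $G_t$ is twice continuously differentiable. Since $\|g_{it}\|$ and $\|f_{it}\|$ are bounded below, (3.3) holds with $\xi_t=C\Xi_t^{N_0}$ for some $N_0$. Finally, $\Xi_t\le C(1+\Upsilon_t)$, so $w_t$ times any power of $\Xi_t$ is bounded. ∎

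*Proof of Lemma 3.3.* At $\theta\in\mathcal N$, put
$$\zeta=H_t^{-1/2}\varepsilon_t(\theta),\quad \mu=H_t^{-1/2}\dot\Pi x_t,\quad\Gamma_1=H_t^{-1/2}\dot H_tH_t^{-1/2},\quad\Gamma_2=H_t^{-1/2}\ddot H_tH_t^{-1/2}.$$
Direct differentiation gives

$$\begin{aligned}\dot\ell_t&=\operatorname{tr}\Gamma_1-\zeta'\Gamma_1\zeta-2\mu'\zeta,\\ \ddot\ell_t&=\operatorname{tr}\Gamma_2-\zeta'\Gamma_2\zeta-\operatorname{tr}\Gamma_1^2+2\zeta'\Gamma_1^2\zeta+4\mu'\Gamma_1\zeta+2\|\mu\|^2.\end{aligned}\tag{5.3}$$

Since $H_t=G_tG_t'$ and $\|H_t^{-1/2}G_t\|=1$, (3.3) implies $\|\mu\|\le\xi_t$, $\|\Gamma_1\|\le2\xi_t$ and $\|\Gamma_2\|\le4\xi_t^2$. It also implies
$$\|H_t^{-1/2}(\theta)H_t^{1/2}(\theta^*)\|=\|H_t^{-1/2}(\theta)G_t(\theta^*)\|\le1+\xi_t\|\theta-\theta^*\|.$$

Let $\theta=\theta_0+u$ and $Z_t=1+\|\eta_t\|^2$. Then $\|\zeta\|\le(1+\xi_t\|u\|)\|\eta_t\|+\xi_t\|u\|$. The log-determinants at $\theta$ and $\theta_0$ differ by at most $2d\log(1+\xi_t\|u\|)$. Therefore

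$$\|\zeta\|^2+|\ell_t(\theta)-\ell_t(\theta_0)|+\xi_t^{-1}|\dot\ell_t(\theta)|+\xi_t^{-2}|\ddot\ell_t(\theta)|\le C(1+\xi_t\|u\|)^2Z_t.\tag{5.4}$$

This holds for the margins too, because $|z_{it}|\le\|\eta_t\|$.

At $\theta_0$, $\zeta$ has conditional mean zero and conditional covariance $I$. So
$$E(\dot\ell_t\mid\mathcal F_{t-1})=0,\qquad E(\ddot\ell_t\mid\mathcal F_{t-1})=\operatorname{tr}\Gamma_1^2+2\|\mu\|^2.$$
The claims about $J$ and $T_n$ follow from (5.4), Lemma 3.1(ii) and $E(w_t\xi_t^2Z_t^2)<\infty$.

Let $r_t(u)$ be the remainder in the second-order Taylor expansion of $\ell_t$ at $\theta_0$. We split it by the predictable weight $1\{\xi_t\|u\|\le1\}$. Where this weight is one, Taylor's theorem and (5.4) give

$$|r_t(u)|\le C\|u\|^2\xi_t^2Z_t.\tag{5.5}$$

Where it is zero, we have $1<\xi_t\|u\|<\xi_t^2\|u\|^2$. Then (5.4) bounds the increment of $\ell_t$, the linear term and the quadratic term separately by the right side of (5.5). So (5.5) holds throughout $\mathcal N$.

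Also, $r_t(u)/\|u\|^2\to0$ as $u\to0$. By dominated convergence,
$$\lim_{\delta\to0}E\Big\{w_t\sup_{0<\|u\|\le\delta}|r_t(u)|/\|u\|^2\Big\}=0.$$
Markov's inequality now gives $\sum_{t\le n}w_tr_t(u_n)=o_p(n\|u_n\|^2)$. The average weighted Hessian at $\theta_0$ tends to $J$ by the ergodic theorem. By Lemma A.1, the initial values add only $O_p(\|u_n\|)$. This proves (3.4). ∎

*Proof of Lemma 4.1.* Let $\lambda_t=\log(e\Xi_t)$. If $b_k^2\le C\rho^{-k}\Xi_t$ for a sequence $\{b_k\}$, then, for $l\le4$,

$$\sum_k(k+\lambda_t)^lc_k(1+b_k^2)\le C\lambda_t^l\Big(1+\sum_kc_kb_k^2\Big),\tag{5.6}$$

and likewise with $c_{ik}$. Indeed, the terms with $k\le C_1\lambda_t$ obey this bound directly. The others sum to at most $C\Xi_t\sum_{k>C_1\lambda_t}k^l(\rho_0/\rho)^k$, which is bounded when $C_1$ is large.

As $x_t=1$, (5.6) applied to $\varepsilon_{i,t-k}(\theta)$ gives $\|\partial^jg_{it}\|\le C\lambda_t^j\|g_{it}\|$. Hence
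$$|\partial^jz_{it}(\theta)|\le C\lambda_t^j\{1+|z_{it}(\theta)|\}.$$
Since $\lambda_{t-k}\le\lambda_t+Ck$, (5.6) applied to $z_{i,t-k}(\theta)$ gives $\|\partial^jf_{it}\|\le C\lambda_t^j\|f_{it}\|$. From the definition of $G_t$,

$$\|D_t^{-1}(\theta)\,\partial^jG_t(\theta)\|\le C\lambda_t^j.\tag{5.7}$$

We have also shown that $|\partial\log h_{it}|\le C\lambda_t$. Given $\tau\in(0,1)$, we can therefore choose $\mathcal N$ so small that $h_{it}(\theta^*)/h_{it}(\theta)\le C\Xi_t^\tau$ on it. Then $z_{it}^2(\theta)\le C(1+z_{it}^2)\Xi_t^\tau$, and so
$$\|R_t^{-1}(\theta)\|\le C\operatorname{tr}Q_t(\theta)\le CU_t\Xi_t^\tau,\qquad U_t=\sum_{k\ge1}\rho^k(1+\|z_{t-k}\|^2).$$

For any matrix $F$, we have $\|H_t^{-1/2}F\|\le\|R_t^{-1}\|^{1/2}\|D_t^{-1}F\|$. Together with (5.7), this proves (3.3) with
$$\xi_t^2=CU_t\Xi_t^{2\tau}\lambda_t^4.$$
The same $\xi_t$ serves for the margins. Now $EU_t^2<\infty$, because $\|z_t\|^2\le d\|\eta_t\|^2$. For small $\tau$, the Cauchy–Schwarz inequality and the fractional moment of $\Xi_t$ give $E\xi_t^2<\infty$. ∎

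## 6. Concluding remarks

Two-step and joint Gaussian estimation of Engle's DCC model are valid on the strict stationarity region, under the usual fourth moment of the innovations. Volatilities may be integrated, and the persistence $a(1)+b(1)$ may be arbitrarily close to one. With an autoregressive mean, self-weighting gives the same conclusions even if the data have no mean. In each case $S$ should be estimated in the second step rather than targeted.

The results are for a fixed dimension, scalar coefficients in (1.3) and an interior parameter. They do not cover the corrected recursion of Aielli (2013) or innovations with an infinite fourth moment. We have not studied finite-sample performance.

## Appendix

*Proof of Theorem 2.1.* (i) Let $m$ be the larger of the degrees of $a$ and $b$, and let $W=\{1-a(1)-b(1)\}S$. Let $M$ be the $m\times m$ matrix with first column $(b_1,\dots,b_m)'$, ones on the superdiagonal and zeros elsewhere. Its spectral radius is less than one. Put $\mathbf a=(a_1,\dots,a_m)'$.

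Define $X_t=(X_t^{(1)},\dots,X_t^{(m)})$ by $X_t^{(1)}=Q_t$ and
$$X_t^{(j)}=\sum_{l=j}^m\big(a_lz_{t+j-1-l}z_{t+j-1-l}'+b_lQ_{t+j-1-l}\big),\qquad j\ge2.$$
With $M$ acting on the block index, (1.3) is equivalent to

$$X_{t+1}=MX_t+\mathbf a\otimes z_tz_t'+\mathbf e_1\otimes W.\tag{A.1}$$

This is a Markov chain on the $m$-tuples of positive semidefinite matrices with $X^{(1)}\succeq W$.

*Drift.* Let $\nu'=\mathbf 1'(I-M)^{-1}$ and $V(X)=1+\sum_j\nu_j\operatorname{tr}X^{(j)}$. Since $\nu'M=\nu'-\mathbf 1'\le\varrho\nu'$ for some $\varrho<1$,

$$V(X_{t+1})\le\varrho V(X_t)+C(1+\|z_t\|^2),\qquad E(\|z_t\|^2\mid X_t)=d.\tag{A.2}$$

*Minorization.* Let $\mathcal C=\{V\le V_0\}$, for any large $V_0$. By (A.2), the chain stays in $\mathcal C$ as long as $\|z_t\|\le1$. On $\mathcal C$, $\|R_t^{-1}\|$ is bounded and $\det R_t\le1$. Hence there is $\epsilon\in(0,1)$ with the following property. For every $X_0\in\mathcal C$, the law of $(z_0,\dots,z_{N-1})$ dominates $c_*^N$ times Lebesgue measure on $\{\|z\|<\epsilon\}^N$.

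The vectors $\mathbf a,M\mathbf a,\dots,M^{m-1}\mathbf a$ are linearly independent. Otherwise $c_k=\mathbf e_1'M^{k-1}\mathbf a$ would satisfy a recursion of order less than $m$. Then $a/(1-b)$ would be a ratio of polynomials of degree less than $m$, contrary to coprimality. Put $\mathcal V=M^m\mathbb R^m$, so that $M\mathcal V=\mathcal V$. For $k\ge m$, the vectors $M^k\mathbf a,\dots,M^{k+m-1}\mathbf a$ span $\mathcal V$.

Let $\mathcal S$ be the space of symmetric $d\times d$ matrices. Iterating (A.1), we obtain
$$X_N=\sum_{k\ge1}M^{k-1}\mathbf e_1\otimes W+\sum_{k=1}^mM^{k-1}\mathbf a\otimes z_{N-k}z_{N-k}'+F+E_N,$$
where
$$F=\sum_{k=m+1}^{m(d+1)}M^{k-1}\mathbf a\otimes z_{N-k}z_{N-k}'.$$
Both $F$ and the remainder $E_N$ lie in $\mathcal V\otimes\mathcal S$. The remainder depends only on $X_0$ and the earlier $z$'s. It is uniformly small when $N$ is large and these $z$'s lie in a small ball.

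Consider the point with $z_{N-k}=\epsilon\mathbf e_i/2$ for $im<k\le(i+1)m$, $i=1,\dots,d$. There, the range of the derivative of $F$ contains $M^{k-1}\mathbf a\otimes(\mathbf e_ix'+x\mathbf e_i')$ for these $k$ and all $x$. These elements span $\mathcal V\otimes\mathcal S$. So $F$ is a submersion at this point, and it maps Lebesgue measure to a measure which dominates a multiple of Lebesgue measure on a ball.

A shift by less than half the radius preserves this domination on the concentric ball of half the radius. Thus the joint law of $(F+E_N,z_{N-m},\dots,z_{N-1})$ dominates a positive multiple of one fixed measure, uniformly in $X_0\in\mathcal C$, for each large $N$. The same is then true of the law of $X_N$, with a measure carried by $\mathcal C$.

Consequently, the sublevel sets of $V$ are small. By (A.2), $\mathcal C$ is accessible from every state, so the chain is irreducible and aperiodic. An irreducible aperiodic chain with a geometric drift towards a small set has a unique invariant law and is geometrically ergodic (Meyn and Tweedie, 2009, Theorem 15.0.1). The chain $(X_t,\eta_t)$ then also has a unique invariant law, and its stationary version is ergodic. This proves (i).

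(ii) Drop the index $i$. In the same state form, (1.2) reads $\mathbf h_{t+1}=A_t\mathbf h_t+\omega\mathbf e_1$, where $\mathbf h_t\ge0$ has first entry $h_t$. If $\gamma<0$, its unique stationary solution is

$$\mathbf h_t=\omega\sum_{k\ge0}A_{t-1}\cdots A_{t-k}\mathbf e_1.\tag{A.3}$$

Conversely, if a stationary solution exists, nonnegativity forces (A.3) to converge. Since $A_t\mathbf e_j=\mathbf e_{j-1}$ for $j\ge2$, we get $A_{-1}\cdots A_{-k}\to0$ a.s. For a stationary ergodic sequence with $E\log^+\|A_0\|<\infty$, this implies $\gamma<0$ (Bougerol and Picard, 1992, Lemma 3.4).

For the moment bound, we use the following theorem of Dedecker and Gouëzel (2015). Let $\{X_t\}$ be a stationary, irreducible, aperiodic, geometrically ergodic chain. Let $\Psi(X_0,\dots,X_n)$ change by at most $L$ when one argument changes. Then
$$P(|\Psi-E\Psi|>x)\le2\exp\{-x^2/(C(n+1)L^2)\},$$
where $C$ depends only on the chain.

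Choose $N$ so that the variables $Y_l=\log\|A_{lN}\cdots A_{(l-1)N+1}\|$ have mean $-4\sigma<0$. They are bounded below by $N\log\beta_1$, and $E(e^{Y_l}\mid\mathcal F_{(l-1)N})\le C^N$. For large $L$,
$$E\big\{e^{(Y_l-L)^+}\mid\mathcal F_{(l-1)N}\big\}\le1+C^Ne^{-L}\le e^\sigma.$$
Hence $P\{\sum_{l\le j}(Y_l-L)^+>2\sigma j\}\le e^{-\sigma j}$.

By (A.1), $z_tz_t'$ is a function of $(X_t,X_{t+1})$. So $\sum_{l\le j}\min(Y_l,L)$ has bounded differences, and it exceeds $-3\sigma j$ with probability at most $2e^{-cj}$. Combining the two bounds with Hölder's inequality, we get
$$E\|A_{jN}\cdots A_1\|^\iota\le e^{-\iota\sigma j}+C^{Nj\iota}(3e^{-cj})^{1-\iota}.$$
For small $\iota$ this decays geometrically in $j$. Since $E(\|A_t\|\mid\mathcal F_{t-1})\le C$, the same decay holds for products of every length. Then (A.3) gives $Eh_t^\iota<\infty$, and hence $E\|\varepsilon_t\|^{2\iota}<\infty$.

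The stable autoregression (1.1) now has a unique stationary solution, with the same moment. It is a function of the past of $(X_t,\eta_t)$, and so it is ergodic. ∎

**Lemma A.1.** *Let the weights be (3.2) or identically one. Almost surely, for $j\le2$, $\sup_\Theta|\partial^j\ell_t|$ grows at most polynomially in $t$. The quantities $\sup_\Theta|\partial^j(\tilde w_t\tilde\ell_t-w_t\ell_t)|$ and $\sup_\Theta\|\tilde z_t-z_t\|$ decay faster than any power of $t$. The same holds for the margins.*

*Proof.* By the Borel–Cantelli lemma, $\Xi_t$ grows at most polynomially. So do all the quantities in (5.2), which proves the first claim.

For large $t$, we have $\tilde\varepsilon_t(\theta)=\varepsilon_t(\theta)$, and $\tilde h_{it}-h_{it}$ solves the homogeneous stable recursion with polynomial $\beta_i$. This difference and its derivatives therefore decay geometrically, uniformly on $\Theta$. The same follows for $\tilde z_t-z_t$, and then, through the stable recursion (1.3), for $\tilde Q_t-Q_t$.

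The losses are smooth functions of $(\varepsilon,h,Q)$, with polynomially bounded derivatives on the convex set $\{h_i\ge c,\ Q\succeq cI\}$. So $\partial^j(\tilde\ell_t-\ell_t)$ decays geometrically as well. Finally, for the weights (3.2),
$$|\tilde w_t-w_t|\le Ce^{-\sqrt t/2}\sum_{k\ge0}e^{-\sqrt k/2}\|y_{-k}\|^2,$$
and the series is finite a.s. ∎

*Proof of Theorem 3.1.* We use the compactness argument of Wald and Huber. By Lemma A.1, it suffices to study $\Delta_t(\theta)=w_t\{\ell_t(\theta)-\ell_t(\theta_0)\}$. By (5.2),
$$\inf_\Theta\Delta_t\ge-\|\eta_t\|^2-C\log(e\Xi_t),$$
which is integrable. With $\Sigma_t=H_t^{-1/2}(\theta)H_t(\theta_0)H_t^{-1/2}(\theta)$,
$$E\{\Delta_t(\theta)\mid\mathcal F_{t-1}\}=w_t\big\{\operatorname{tr}\Sigma_t-\log\det\Sigma_t-d+\|H_t^{-1/2}(\theta)(\Pi-\Pi_0)x_t\|^2\big\}.$$
By Lemma 3.1(i), $E\Delta_t(\theta)\in(0,\infty]$ for $\theta\ne\theta_0$. By continuity and monotone convergence, each such $\theta$ has a neighborhood over which the infimum of $\Delta_t$ has positive mean. Compactness and the ergodic theorem give, for every $\delta>0$,

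$$\liminf_n\ \inf_{\|\theta-\theta_0\|\ge\delta}n^{-1}\{\tilde L_n(\theta)-\tilde L_n(\theta_0)\}>0\quad\text{a.s.}\tag{A.4}$$

Hence $\bar\theta_n\to\theta_0$ a.s. The same argument for each margin gives $\hat\vartheta\to\vartheta_0$ a.s.

By (5.4) and dominated convergence, $E\sup_{\|u\|\le\delta}|\Delta_t(\theta_0+u)|\to0$ as $\delta\to0$. Therefore
$$n^{-1}\{\tilde L_n(\hat\theta_n)-\tilde L_n(\theta_0)\}\le n^{-1}\{\tilde L_n(\hat\vartheta,\phi_0)-\tilde L_n(\theta_0)\}\to0\quad\text{a.s.}$$
Now (A.4) yields $\hat\theta_n\to\theta_0$ a.s. ∎
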